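\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\huge\bf Murphy's law for minimal pencils on curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The pencils of least degree on a smooth projective curve $C$ of gonality $k$ form a scheme $W^1_k(C)$. By a theorem of Fulton, Harris and Lazarsfeld [FHL], its dimension is at most one. On the general curve of a given nonmaximal gonality there is a single minimal pencil (see Arbarello and Cornalba [AC]), and Coppens [C] has constructed curves with exactly two. Two pencils may also come together, as they do on a curve of genus four lying on a quadric cone. Kemeny [K] has shown that, under transversality assumptions, the last linear Betti number of the canonical curve counts the minimal pencils.

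This raises the question of which finite schemes occur as $W^1_k(C)$. Many parameter spaces are known to be arbitrarily singular, a phenomenon which Vakil [Va] calls {\it Murphy's law}. Here, however, the curve is fixed, the series are pencils, and their degree has to be the least possible. We show that these constraints impose no restriction at all. Over a field which is not algebraically closed, gonality will mean geometric gonality.

\begin{thm}\label{main}
Let $Z$ be a nonempty finite scheme over a field $\KK$ of characteristic zero. There is a smooth projective geometrically connected curve $C$ over $\KK$, of some gonality $k$, such that $W^1_k(C)$ is isomorphic to $Z$.
\end{thm}

For $Z=\Spec R$, we work in the projective space of $R\oplus R$, where the two coordinates give a family of pencils of hyperplanes parametrized by $Z$. We choose many lines, each contained in a cyclic $R$-submodule, and take for $C$ a complete intersection which osculates them. The vector bundle method of Lazarsfeld [L] shows that the minimal pencils are linear projections; for results of this kind see Basili [B] and Hotchkiss, Lau and Ullery [HLU]. The main point is then the scheme structure: we prove that a square-zero extension of $R$ over which our family of pencils extends must split.

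We apply the theorem to syzygies. Let $L$ be a line bundle of large degree on a complex curve of genus $g$ and gonality $k$. By [ES] and [EL2], the Betti table of $L$ is a combination of pure tables, with coefficients $c_{k-1},\dots,c_g$ (see Section \ref{proofs}). The asymptotic behaviour of such Boij--S\"oderberg coefficients is the subject of a problem of Ein and Lazarsfeld [EL1, Problem 7.4]. Erman [E] proved that $c_g$ tends to $1$. Recently Lee, Li and Park [LLP] proved that on a nonhyperelliptic curve one has $c_{k-1}<\dots<c_{g-1}$, provided that the largest components of all the schemes $W^1_p(C)$ are generically reduced. This leaves open whether the coefficients increase on every nonhyperelliptic curve. They do not.

\begin{thm}\label{bs}
For every $m\geq1$ there is a smooth nonhyperelliptic complex curve such that, for every line bundle of sufficiently large degree on it, the sequence $c_{k-1},\dots,c_{g-1}$ has at least $m$ strict local maxima at interior indices.
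\end{thm}

Our construction prescribes only finitely many jets of the curve, and it gives no information on the case where $W^1_k(C)$ has dimension one. Unless otherwise stated, the ground field is $\CC$.

\section{Preliminaries on pencils}

We first recall the local description of $W^1_k(C)$, for which we refer to [ACGH, Chapter IV]. We write $\omega$ for the canonical bundle of $C$.

Let $A$ be a line bundle of degree $k$ with $h^0(A)=2$, and let $(O,\m)$ be the completed local ring of $\Pic^k(C)$ at $A$. The cohomology of the Poincar\'e bundle is computed, after any base change, by a matrix
\begin{equation}\label{matrix}
M:H^0(A)\otimes O\longrightarrow H^1(A)\otimes O
\end{equation}
with entries in $\m$. These entries generate the ideal of $W^1_k(C)$. Up to sign, their linear parts are given by the Petri map
$$H^0(A)\otimes H^0(\omega\otimes A^{-1})\longrightarrow H^0(\omega)=\m/\m^2 .$$

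\begin{rem}\label{local}
{\rm We will use the following consequences.

a) A deformation of $A$ over a local Artin algebra is a point of $W^1_k(C)$ if and only if all sections of $A$ extend to it. Its module of sections is then free of rank two and commutes with base change.

b) If $A$ has no base points, the kernel of the Petri map is $H^0(\omega\otimes A^{-2})$, and the tangent space to $W^1_k(C)$ at $A$ has dimension $h^0(A^2)-3$. Over a neighbourhood of $A$ in $W^1_k(C)$, the scheme of maps $C\to\PP^1$ is a principal $PGL_2$-bundle.}
\end{rem}

\begin{lem}\label{general}
Let $X$ be a variety of dimension $a$, let $T$ be an irreducible variety, and let $I\subset X\times T$ be closed. For general $(t_1,\dots,t_e)\in T^e$, any $x\in X$ such that $(x,t_i)\in I$ for more than $a$ indices $i$ satisfies $\{x\}\times T\subset I$.
\end{lem}

\pf The tuples $(x,t_0,\dots,t_a)$ with $(x,t_i)\in I$ for all $i$ and $\{x\}\times T\not\subset I$ form a set of dimension at most $a+(a+1)(\dim T-1)$. This set cannot dominate $T^{a+1}$. \qed

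The next statement is a known application of Bogomolov's theorem (cf. [L], [HLU]). We include its short proof.

\begin{prop}\label{bog}
Let $S$ be a smooth projective surface whose Picard group is generated by an ample class $H$, and let $C\in|\delta H|$ be a smooth curve, with $\delta\geq4$. Any map $C\to\PP^1$ of degree $k$, with $0<k<C\cdot H$, is given by the ratio of two sections of $\cO_S(H)$.
\end{prop}

\pf Let the map be given by sections $u_0,u_1$ generating a line bundle $A$, and let $F$ be the kernel of the resulting surjection $\cO_S^2\to A$. This is a bundle of rank two without sections, with $c_1=-\delta H$ and $c_2=k$. Since $c_1^2>4c_2$, Bogomolov's theorem gives an exact sequence
$$0\to\cO_S(-bH)\to F\to{\cal I}_\Sigma(-aH)\to0$$
with $\Sigma$ finite, $a+b=\delta$ and $a>b$. As $F$ has no sections and is contained in $\cO_S^2$, we have $b\geq1$. Moreover $abH^2\leq k<(a+b)H^2$, which forces $b=1$. Thus there are sections $s_0,s_1$ of $\cO_S(H)$, not both zero, with $u_0s_1=u_1s_0$ on $C$. A nonzero section of $\cO_S(H)$ does not vanish identically on $C$, so $u_1/u_0=s_1/s_0$. \qed

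\section{The lines attached to a finite algebra}\label{lines}

In this section and the next, $R$ is a commutative $\CC$-algebra of finite dimension $n\geq2$. We write it as a product of local algebras $R_j$, of dimensions $n_j$. We denote by $\lambda_j:R\to\CC$ the corresponding characters and by $\m_j\subset R$ their kernels. We put $V=R\oplus R$, and write its elements as $w=(w',w'')$. Let $\PP=\PP^{2n-1}$ be the space of one-dimensional subspaces of $V$. It contains the linear subspaces $\Lambda_j=\PP(\m_jV)$, of codimension two.

Set $e=16n^3$ and choose $e$ general pairs $(y_i,w_i)\in R\times V$. In particular the $y_i$ span $R$. For each $i$, the numbers $\lambda_j(y_i)$ are distinct, the vectors $\lambda_j(w_i)\in\CC^2$ are nonzero, and $w_i$ and $y_iw_i$ span a line $\ell_i\subset\PP$. This line meets $\Lambda_j$ in the single point
$$p_{ij}=[z_{ij}w_i],\qquad\mbox{where } z_{ij}=y_i-\lambda_j(y_i)\in\m_j .$$
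The point $p_{ij}$ moves with $w_i$, so all the $p_{ij}$ are distinct.

\begin{prop}\label{planes}
A linear subspace of codimension two in $\PP$ which is not one of the $\Lambda_j$ meets at most $4n-4$ of the lines $\ell_i$.
\end{prop}

\pf Such subspaces form a Grassmannian of dimension $4n-4$. Suppose that the subspace defined by two independent linear forms $\sigma_0,\sigma_1$ meets more than $4n-4$ of our lines. By Lemma \ref{general},
$$\sigma_0(w)\,\sigma_1(yw)=\sigma_1(w)\,\sigma_0(yw)\qquad\mbox{for all } y\in R,\ w\in V.$$
For fixed $y$, unique factorization gives a scalar $\lambda(y)$ such that $\sigma_0(yw)=\lambda(y)\sigma_0(w)$ and $\sigma_1(yw)=\lambda(y)\sigma_1(w)$. These formulas show that $\lambda$ is a character of $R$, say $\lambda_j$. Then $\sigma_0$ and $\sigma_1$ vanish on $\m_jV$, so the subspace is $\Lambda_j$. \qed

For a quadratic form $q$ on $V$, we write $B(u,v)=q(u+v)-q(u)-q(v)$.

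\begin{prop}\label{quadrics}
Fix $j$. Let $q$ be a quadratic form on $V$ and $\gamma$ a symmetric bilinear form on $R$ such that
\begin{equation}\label{ident}
q(zw)=0,\qquad B(zw,w)=\gamma(z,w')\lambda_j(w'')-\gamma(z,w'')\lambda_j(w')
\end{equation}
for each of the $e$ pairs $(z,w)=(z_{ij},w_i)$.

a) There is a linear form $\psi$ on $\m_j$ such that $\gamma(z,u)=\psi(zu)$ for all $z,u\in\m_j$.

b) The forms $q$ which satisfy these conditions with $\gamma=0$ make up a space of dimension at most $3+\dim\m_j/\m_j^2$.
\end{prop}

\pf The space of pairs $(q,\gamma)$ has dimension less than $e$. So by Lemma \ref{general}, the identities (\ref{ident}) hold for all $z\in\m_j$ and all $w\in V$.

a) Take $w=(u,1)$ with $u\in\m_j$ in the second identity, and keep the terms which are linear in $u$. We get
$$\gamma(z,u)=B\bigl((zu,0),(0,1)\bigr)+B\bigl((0,z),(u,0)\bigr).$$
For $u=z$ the last term is $q(z,z)-q(z,0)-q(0,z)$, which is zero by the first identity. Hence $\gamma(z,z)=\psi(z^2)$, where $\psi(v)=B((v,0),(0,1))$. Since $\gamma$ is symmetric, the claim follows by polarization.

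b) Polarizing the second identity, we find $B(zv,w)=-B(v,zw)$ for $z\in\m_j$ and $v,w\in V$. Thus for $z,u\in\m_j$,
$$B(zuv,w)=-B(uv,zw)=B(v,zuw)=-B(zuv,w),$$
and all these terms vanish. Now $V=\CC^2\oplus\m_jV$. So $B$ is determined by its restriction to $\CC^2$, which depends on three parameters, and by the numbers $B(zv,w)$ for $v,w\in\CC^2$. The latter are alternating in $(v,w)$ and depend only on the class of $z$ modulo $\m_j^2$. \qed

\section{Pencils on complete intersections}\label{ci}

Let $\chi_i$ be the characteristic polynomial of multiplication by $y_i$ on $R$. We imbed $\Spec\CC[t]/(\chi_i^2)$ in $\ell_i$ by $t\mapsto[(t-y_i)w_i]$, and denote by $\Gamma$ the disjoint union of these $e$ schemes. It has length $2n_j$ at $p_{ij}$, and total length $2ne$.

Set $\delta=(2n+1)e$. Any finite subscheme of $\PP$ which contains $\Gamma$ with colength at most $e$ has length at most $\delta$, hence imposes independent conditions on forms of degree $\delta$. This justifies the counts of conditions below. Let $F_1,\dots,F_{2n-2}$ be general forms of degree $\delta$ vanishing on $\Gamma$, and let $C$ be their common zero scheme. Their differentials at $p_{ij}$ are general among those vanishing on the direction of $\ell_i$, and their linear system has no base points outside $\Gamma$. By Bertini's theorem, $C$ is a smooth connected curve, and the partial intersections are smooth as well.

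We write $H=\cO_C(1)$. As $C$ is a complete intersection of hypersurfaces of degree greater than two, the sections of $H$ and of $H^2$ are exactly the linear and the quadratic forms on $V$.

\begin{prop}\label{secant}
The scheme $C\cap\Lambda_j$ is the reduced divisor $E_j=\sum_ip_{ij}$, of degree $e$. Any other linear subspace of codimension two meets $C$ in a divisor of degree less than $e$.
\end{prop}

\pf Since $\dim\Lambda_j=2n-3$, our $2n-2$ forms have no common zero on $\Lambda_j$ outside $\Gamma$. At $p_{ij}$ the tangent line to $C$ is $\ell_i$, which is not contained in $\Lambda_j$. This proves the first assertion.

Consider the pairs $(\Lambda,E)$, where $\Lambda$ is a subspace of codimension two other than the $\Lambda_j$, and $E\subset\Lambda$ is a curvilinear scheme of length $e$. They depend on $4n-4+(2n-3)e$ parameters. By Proposition \ref{planes}, the length of $E\cap\Gamma$ is at most $2n(4n-4)$. So containing $E$ imposes at least $e-8n(n-1)$ conditions on each of our forms. By our choice of $e$,
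$$(2n-2)\bigl(e-8n(n-1)\bigr)>4n-4+(2n-3)e .$$
Hence $C$ contains no such $E$. \qed

\begin{prop}\label{set}
The gonality of $C$ is $k=\deg H-e$. The line bundles $A_j=H(-E_j)$ are distinct, and they are all the points of $W^1_k(C)$.
\end{prop}

\pf Let $X$ be the smooth threefold defined by $F_1,\dots,F_{2n-4}$. The last two forms span a pencil of surfaces on $X$ with base curve $C$. All its members are smooth along $C$, because $C$ is smooth. Among the surfaces of degree $\delta$ on $X$ through $\Gamma$, those with two singular points or a degenerate singular point outside $\Gamma$ have codimension at least two. So ours is a Lefschetz pencil.

The usual proof of the Noether--Lefschetz theorem now applies (see [Vo, 3.2 and 3.3]). The monodromy of a Lefschetz pencil acts irreducibly on the vanishing cohomology, which here has a nonzero part of type $(2,0)$. Hence on a very general member $S$ the vanishing cohomology contains no nonzero algebraic class. Since $S$ is a complete intersection, Lefschetz's theorem then shows that $\Pic S$ is generated by the hyperplane class.

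By Proposition \ref{bog}, every map $C\to\PP^1$ of degree less than $\deg H$ is the projection from a subspace $\Lambda$ of codimension two. Its degree is $\deg H-\deg(C\cap\Lambda)$, and Proposition \ref{secant} gives the gonality and the list of minimal pencils. Finally $e<k$, so the distinct divisors $E_j$ are not linearly equivalent. \qed

\section{Pencils on covers of large genus}\label{covers}

This section and the next are needed only for Theorem \ref{bs}, and we change notation. Let $Y$ be a curve of genus $h\geq2$ and gonality $k_0$, with $W^1_{k_0}(Y)$ finite. Fix a prime $\nu>h$ and put $k=\nu k_0$. Let $\pi:C\to Y$ be the cyclic cover of degree $\nu$ defined by a line bundle $N$ and a reduced divisor in $|N^\nu|$, so that $\pi_*\cO_C=\bigoplus_{i=0}^{\nu-1}N^{-i}$. We take $\deg N$, and hence the genus $g$ of $C$, sufficiently large in terms of $Y$ and $\nu$.

By the Castelnuovo--Severi inequality, a map $C\to\PP^1$ of degree $b$ which does not factor through $\pi$ satisfies
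\begin{equation}\label{cs}
g\leq\nu h+(\nu-1)(b-1).
\end{equation}

\begin{prop}\label{pull}
The gonality of $C$ is $k$, and $\pi^*$ is an isomorphism from $W^1_{k_0}(Y)$ onto $W^1_k(C)$.
\end{prop}

\pf By (\ref{cs}), all maps $C\to\PP^1$ of degree at most $k$ factor through $\pi$. This gives the gonality and a bijection on points. Let $f:Y\to\PP^1$ be given by a minimal pencil $A$. The tangent and obstruction spaces for deformations of $f$ are $H^i(Y,A^2)$ for $i=0,1$, and those for $f\circ\pi$ are $H^i(C,\pi^*A^2)$. Pull-back is bijective for $i=0$, as $\deg N$ is large, and injective for $i=1$. So the two deformation functors are isomorphic, and we conclude by Remark \ref{local} b). \qed

We denote by $C_p$ the symmetric product and by $C^1_p$ the scheme-theoretic inverse image of $W^1_p(C)$ in it. The proof of the next statement is in the style of the theorems of Martens and Mumford.

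\begin{prop}\label{comp}
For $k\leq p\leq g-k+1$, the scheme $C^1_p$ has dimension $p-k+1$. Its components of that dimension are the varieties $|A|+C_{p-k}$, for $A\in W^1_k(C)$.
\end{prop}

\pf Consider a component of dimension at least $p-k+1$. Its general point $D$ satisfies $h^0(\cO_C(D))=2$ (see [ACGH, IV.1.7]). Let $B$ be the moving part of $D$, of degree $b\leq p$. It varies in a family of dimension $w\geq b-k$. If $B$ comes from $Y$, then $b-k$ is a multiple of $\nu$ and $w\leq h<\nu$. Hence $b=k$, as required.

Suppose now that $B$ does not come from $Y$. By Remark \ref{local} b) and Riemann--Roch,
$$h^0(B^2)\geq b-k+3,\qquad h^1(B^2)\geq g-b-k+2\geq1 .$$
Since $\omega\otimes B^{-2}$ is effective, we have $w\leq2g-2-2b$, whence $3b\leq2g+k$. Together with (\ref{cs}), this shows that $h^0(B^2)$ and $h^1(B^2)$ both tend to infinity with $g$. The Clifford index of $B^2$ is at most $2k-4$. So one of $B^2$ and $\omega\otimes B^{-2}$ defines a linear series of some large dimension $\rho\leq(g-1)/2$ and of degree at most $2\rho+2k-4$.

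The corresponding map has degree one or two onto its image. In the first case, Castelnuovo's bound gives $g\leq\rho+4k$. In the second, the image has degree at most $\rho+k-2$, hence geometric genus at most $k-2$. As $\nu$ is odd, the Castelnuovo--Severi inequality then gives $g\leq2(k-2)+\nu h+\nu-1$. Both cases are impossible for large $g$. \qed

\section{Multiplicities of the loci of pencils}\label{mult}

We keep the curve $C$ of Section \ref{covers}. For $t\geq3$, let $Z_t$ be the spectrum of $\CC[\xi_1,\dots,\xi_t]/(\xi_1,\dots,\xi_t)^2$. We study how the multiplicity of a pencil of this type changes when base points are added to it.

\begin{prop}\label{jump}
Suppose that the connected component of $W^1_k(C)$ at $A$ is isomorphic to $Z_t$. Fix $\varepsilon\geq1$, let $g$ be sufficiently large, and put $p=g-k+2-\varepsilon$. Then the multiplicity of $C^1_p$ along $|A|+C_{p-k}$ is at most $2^t$. If $\varepsilon\geq\binom t2-2$, it is equal to
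$$1+t+\max\Bigl(0,\binom t2-\varepsilon\Bigr).$$
\end{prop}

\pf Put $j=p-k$, and let $D=x_1+\dots+x_j$ be a general divisor. Near $A(D)$, the scheme $C^1_p$ is a $\PP^1$-bundle over $W^1_p(C)$. So we have to compute the multiplicity of $W^1_p(C)$ along its component $A+C_j$. We will use freely that, in characteristic zero, general points with any assigned multiplicities impose the expected number of conditions on a linear series.

Let $I\subset O$ be the ideal of entries of (\ref{matrix}), and let $T$ be the tangent space to $W^1_k(C)$ at $A$. The entries define a surjection
$$\Phi:H^0(A)\otimes H^0(\omega\otimes A^{-1})\longrightarrow I/\m I .$$
By our assumption on $O/I$, the kernel of $I/\m I\to\m/\m^2$ is $S^2T^*$. So $\Phi$ restricts to a surjection $\varphi:U\to S^2T^*$, where $U=H^0(\omega\otimes A^{-2})$ is the kernel of the Petri map. We have $\dim U=g-2k+2+t$, and the subspace $U_D$ of sections vanishing on $D$ has dimension $t+\varepsilon$. Put $Q=\varphi(U_D)$. Since $D$ imposes the expected number of conditions on $\ker\varphi$, the codimension of $Q$ in $S^2T^*$ is $\max(0,\binom t2-\varepsilon)$.

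\medskip
We first express the multiplicity in terms of $Q$. Identify $\Pic^k(C)$ with $\Pic^p(C)$ by adding $D$. The cohomology of the Poincar\'e bundle twisted by $D$ is computed by a matrix
$$(M,M'):\bigl(H^0(A)\otimes O\bigr)\oplus O^j\longrightarrow H^1(A)\otimes O,$$
where $M'$ is injective modulo $\m$, with cokernel $H^1(A(D))$. Hence the ideal $I_D$ of $W^1_p(C)$ is generated by elements of $I$ whose classes in $I/\m I$ are the images under $\Phi$ of a basis of $H^0(A)\otimes H^0(\omega\otimes A^{-1}(-D))$. We choose this basis to contain a basis of $U_D$. The other $g-t-j$ generators then have independent linear parts. Take $h_1,\dots,h_j\in I$ whose linear parts complete these to a basis of $T^\perp$.

Since $D$ is general, $O/I_D$ is Cohen--Macaulay of dimension $j$. Its reduction is the smooth germ of $A+C_j$, whose tangent space meets $T$ only in zero. So the $h_i$ restrict to a regular system of parameters on the reduction, and the required multiplicity is the length of $O/(I_D,h_1,\dots,h_j)$. Eliminating the $g-t$ generators with independent linear parts, we write this ring as
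\begin{equation}\label{slice}
\CC[[\xi_1,\dots,\xi_t]]/(G_1,\dots,G_{t+\varepsilon}),
\end{equation}
where the $G_i$ vanish to order at least two and their quadratic parts span $Q$.

\medskip
Next we show that the quadrics of $Q$ have no common nonzero root. Let $X\subset U^*$ be the set of vectors $\varphi^*(\xi^2)$ with $\xi\in T$ nonzero; it is smooth of dimension $t$. Let $v(x)\in U^*$ be evaluation at $x$, in a local trivialization. A common root of $Q$ gives a point of $X$ in the span of $v(x_1),\dots,v(x_j)$. Suppose that there is one, and let $s\leq j$ be minimal such that the span of $s$ general vectors $v(x_i)$ meets $X$. For large $g$, any $t+\varepsilon$ general vectors $v(x_i)$ are independent modulo $\varphi^*(S^2T)$, so $s\geq t+\varepsilon$.

On an analytic open subset of $C^s$ we can find holomorphic functions $a_i$ with $\sum_{i\leq s}a_iv(x_i)\in X$. None of them is identically zero, by minimality of $s$. Take $(x_1,\dots,x_s)$ general in this open set. As $\dim U_D>t$, some nonzero $u\in U_D$ annihilates the tangent space to $X$ at $\sum a_iv(x_i)$. Differentiating with respect to $x_i$, we see that $u$ vanishes twice at $x_i$ for each $i\leq s$. This is impossible, because $j+s\geq\dim U$.

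\medskip
Thus $Q$ contains a regular sequence of $t$ quadrics, and (\ref{slice}) has length at most $2^t$. Assume finally that $Q$ has codimension at most two. It is enough to show that $Q$ generates all cubics. Otherwise there is a nonzero element of $S^3T$ whose first partial derivatives lie in $Q^\perp$. These derivatives span a space of dimension at most two, so the cubic involves at most two variables. Their span then contains a nonzero square $\xi^2$, and $\xi$ is a common root of $Q$, a contradiction. \qed

\section{Proof of the theorems}\label{proofs}

We recall each statement before proving it. For the first one we return to the notation of Sections \ref{lines} and \ref{ci}.

\begin{thm}
Let $Z$ be a nonempty finite scheme over a field $\KK$ of characteristic zero. There is a smooth projective geometrically connected curve $C$ over $\KK$, of some gonality $k$, such that $W^1_k(C)$ is isomorphic to $Z$.
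\end{thm}

\pf If $Z$ has length one, take a curve of genus two. Otherwise write $Z=\Spec R$. We may assume that $\KK$ is finitely generated, hence a subfield of $\CC$. The $\KK$-points of an affine space are Zariski dense. So we may choose the pairs $(y_i,w_i)$ over $\KK$; then $\Gamma$ is defined over $\KK$, and we may choose the forms $F_i$ over $\KK$ too. The two projections $V\to R$ are sections $x',x''$ of $H$ on $C\times Z$. Let ${\cal E}$ be their common zero scheme. We will show that ${\cal E}$ is a relative Cartier divisor, and that $\cA=H(-{\cal E})$ defines an isomorphism of $Z$ onto $W^1_k(C)$. Both assertions may be checked over $\CC$.

Fix $j$, and write $\lambda=\lambda_j$, $E=E_j$ and $A=A_j$. Over $\Spec R_j$, the scheme ${\cal E}$ is supported on $E$. Consider one point $p=p_{ij}$ of $E$, and write $z=z_{ij}$ and $w=w_i$. Choose an affine chart of $\PP$ in which $\ell_i$ consists of the vectors $(\tau-z)w$, and extend $\tau$ to an affine function on this chart. The chart trivializes $H$. Since $C$ contains $\Gamma$, the function $\tau$ is a local parameter on $C$ at $p$, and along $C$ we have
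\begin{equation}\label{jet}
(x',x'')=(\tau-z)w+\tau^{2n_j}h,\qquad h\in\cO_{C,p}\otimes V .
\end{equation}
In $R_j$ we have $z^{2n_j}=0$. So $\tau^{2n_j}=(\tau-z)v$, with $v$ in the maximal ideal of $\cO_{C,p}\otimes R_j$. As $\lambda(w)\neq0$, the ideal generated by $x'$ and $x''$ in this ring is $(\tau-z)$. Thus ${\cal E}$ is a relative Cartier divisor. The sections $x',x''$ of $\cA$ extend a basis of $H^0(A)$, and we obtain a morphism $Z\to W^1_k(C)$. It is bijective by Proposition \ref{set}.

Let $\Omega$ be the local ring of $W^1_k(C)$ at $A$. We have to show that $\Omega\to R_j$ is an isomorphism. A nonzero tangent vector $\partial$ to $\Spec R_j$ moves the point $p_{ij}$ of $E$ with velocity $\partial(y_i)$. These velocities are not all zero, since the $y_i$ span $R$. As $e<k$, we have $h^0(\cO_C(E))=1$, so the Abel--Jacobi map is an immersion at $E$. Hence our morphism is injective on tangent spaces, and $\Omega\to R_j$ is onto.

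For a quadratic form $q$ on $V$, formula (\ref{jet}) gives
\begin{equation}\label{expand}
q|_C=q(zw)-\tau B(zw,w)+O(\tau^2).
\end{equation}
So $H^0(A^2)=H^0(H^2(-2E))$ is the space considered in Proposition \ref{quadrics} b). By Remark \ref{local} b), the embedding dimension of $\Omega$ is at most that of $R_j$. Therefore the kernel of $\Omega\to R_j$ lies in the square of the maximal ideal.

Suppose that this kernel is not zero. Then $\Omega$ has a quotient $(\tilde R,\tilde\m)$ of dimension $n_j+1$ which maps onto $R_j$, with kernel spanned by an element $\eta\in\tilde\m^2$ such that $\eta\tilde\m=0$. Choose a $\CC$-linear section of $\tilde R\to R_j$ which sends $1$ to $1$, and let $s:R\to\tilde R$ be its composite with the projection $R\to R_j$. The formula
$$s(a)s(b)=s(ab)+\gamma(a,b)\eta$$
defines a symmetric bilinear form $\gamma$ on $R$.

By Remark \ref{local} a), the bundle $\cA$ extends to a line bundle $\tilde\cA$ over $\tilde R$, and its sections $x',x''$ extend to sections $u',u''$ of $\tilde\cA$. On the other hand, $s(x')$ and $s(x'')$ are elements of $H^0(H)\otimes\tilde R$. The section $s(x'')u'-s(x')u''$ of $H\otimes\tilde\cA$ vanishes modulo $\eta$. Hence
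\begin{equation}\label{obs}
s(x'')u'-s(x')u''=\eta q,\qquad q\in H^0(H\otimes A)=H^0(H^2(-E)).
\end{equation}
We view $q$ as a quadratic form on $V$ which vanishes at the points of $E$.

Now we evaluate (\ref{obs}) near $p$. Trivialize $\tilde\cA$ by a lift of the generator $\tau-z$ of $\cA$. Then $u'$ and $u''$ take the values $\lambda(w')$ and $\lambda(w'')$ at the closed point, and the right hand side is $\eta\, q|_C/\tau$. Substitute the nilpotent element $s(z)$ for $\tau$. Since $2n_j\geq n_j+1$, this kills $\tau^{2n_j}$. By (\ref{jet}), $s(x')$ becomes
$$s(z)s(w')-s(zw')=\gamma(z,w')\eta,$$
and similarly $s(x'')$ becomes $\gamma(z,w'')\eta$. By (\ref{expand}), the right hand side of (\ref{obs}) becomes $-B(zw,w)\eta$. So $q$ and $\gamma$ satisfy (\ref{ident}) for all $e$ pairs $(z_{ij},w_i)$.

Proposition \ref{quadrics} a) now gives a linear form $\psi$ with $\gamma(a,b)=\psi(ab)$ for $a,b$ in the maximal ideal of $R_j$. On that ideal, the map $a\mapsto s(a)+\psi(a)\eta$ is multiplicative, so it defines a section of $\tilde R\to R_j$ by an algebra homomorphism. The image of such a section contains $\tilde\m^2$ and does not contain $\eta$. This contradiction completes the proof. \qed

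We now define the coefficients which appear in Theorem \ref{bs}, following [LLP, 2.4]. Let $L$ have large degree $d$ on a curve of genus $g$ and gonality $k$, and put $r=d-g$. The Betti table of the section ring of $L$ is $\sum_{i=k-1}^gc_i\pi_i$. Here $\pi_i$ is the pure table with degree sequence $(0,2,\dots,r-i,r-i+2,\dots,r+1)$ and first entry $1$. Writing $\kappa_p=\dim K_{r-p,1}(C,L)$, one has
\begin{equation}\label{bsformula}
\kappa_p=(r-p)\binom{r+1}p\sum_{i=k-1}^{p-1}\frac{(p-i)\,c_i}{r-i+1}\qquad(k\leq p\leq g+1).
\end{equation}

We also need the following consequence of the method of Ein and Lazarsfeld [EL2] (see [LLP, 2.2]). Let ${\cal G}_p$ be the cokernel of the natural map $H^0(\omega)\otimes\cO\to\Omega^1_{C_p}$, and let $N_L$ be the determinant of the tautological bundle of $L$ on $C_p$. Then $\kappa_p=h^0({\cal G}_p\otimes N_L)$ for large $d$. The idea of reading the coefficients $c_i$ from the largest components of $C^1_p$ by means of this formula is taken from [LLP].

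\begin{thm}
For every $m\geq1$ there is a smooth nonhyperelliptic complex curve such that, for every line bundle of sufficiently large degree on it, the sequence $c_{k-1},\dots,c_{g-1}$ has at least $m$ strict local maxima at interior indices.
\end{thm}

\pf Choose positive integers $a_3,\dots,a_{m+2}$ with $a_t>\sum_{t'>t}2^{t'+2}a_{t'}$. Let $Z$ be the disjoint union of $a_t$ copies of $Z_t$, for $3\leq t\leq m+2$. By Theorem \ref{main} there is a curve $Y$ whose scheme of minimal pencils is $Z$. Let $C$ be a cover of $Y$ as in Section \ref{covers}. By Proposition \ref{pull}, $W^1_k(C)\simeq Z$, and $k>2$ does not depend on $g$.

Let $k\leq p\leq g-k+1$, and let $\mu_p$ be the sum of the multiplicities of $C^1_p$ along the components listed in Proposition \ref{comp}. The Fitting scheme of ${\cal G}_p$ is $C^1_p$, and ${\cal G}_p$ is cyclic at the generic points of these components. The numerical class of $N_L$ is $dx$ plus a class independent of $L$, where $x$ is the ample class of divisors through a fixed point. The degree of $|A|+C_{p-k}$ with respect to $x$ is $p-k+1$. Therefore
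$$\kappa_p=\frac{\mu_p}{(p-k)!}\,d^{\,p-k+1}+O(d^{\,p-k}).$$
The second difference at $p$ of the sum in (\ref{bsformula}) is $c_p/(r-p+1)$. Taking one more difference, we get for $k+2\leq p\leq g-k$
\begin{equation}\label{limit}
\lim_{d\to\infty}d^{\,k-1}(c_p-c_{p-1})=k!\sum_{i=0}^3(-1)^i\binom3i\binom{p+1-i}k\mu_{p+1-i}.
\end{equation}

Put $p=g-k+1-\varepsilon$, with $1\leq\varepsilon<\binom{m+2}2$. By Proposition \ref{jump}, the multiplicities in (\ref{limit}) are bounded independently of $g$. The ratios of the numbers $\binom{p+1-i}k$ tend to $1$ as $g$ grows. So for large $g$, the limit has the sign of the integer
$$\Delta=\mu_{p+1}-3\mu_p+3\mu_{p-1}-\mu_{p-2},$$
provided that $\Delta\neq0$.

By Proposition \ref{jump} again, each copy of $Z_t$ contributes to $\Delta$ the amount $0$ if $\varepsilon\geq\binom t2$, the amount $1$ if $\varepsilon=\binom t2-1$, and the amount $-1$ if $\varepsilon=\binom t2-2$. In all cases its contribution is at most $2^{t+2}$ in absolute value. Fix $t$, and let $\varepsilon$ be $\binom t2-1$ or $\binom t2-2$. The schemes $Z_{t'}$ with $t'<t$ contribute nothing, and by our choice of $a_t$ the copies of $Z_t$ outweigh all those with $t'>t$. Hence $\Delta>0$ in the first case and $\Delta<0$ in the second. For large $d$ we conclude that
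$$c_{i-1}<c_i>c_{i+1}\qquad\mbox{for } i=g-k+2-\binom t2,\quad 3\leq t\leq m+2 .$$
This gives the required $m$ local maxima. \qed

\begin{rem}
{\rm Theorem \ref{main} also has content for reduced schemes. Taking $Z=\Spec F$ for a number field $F$, we obtain a curve over $\mathbb Q$ with exactly $[F:\mathbb Q]$ minimal pencils. They are all conjugate, and the field of definition of one of them is $F$.}
\end{rem}

\end{document}
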